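# Poincaré series of Hecke symmetries for all values of q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dung and Hai proved that the Poincaré series of a closed Hecke symmetry in characteristic zero has a reciprocal numerator and a skew-reciprocal denominator, provided that $q$ is not a root of unity. We remove the restriction on $q$. We also prove that Skryabin's one-dimensional source condition, and hence Koszulity, holds for every Hecke symmetry in characteristic zero unless $q$ has order 4 or 6. Both exceptions occur, and we determine the form of the series in these cases too.

## 1. Introduction

Let $V$ be a finite-dimensional vector space over a field of characteristic zero. A *Hecke symmetry* is an operator $R$ on $V\otimes V$ such that
$$R_1R_2R_1=R_2R_1R_2,\qquad (R-q)(R+1)=0,\qquad q\ne0 .$$
It is *closed* if its half-adjoint $R^\sharp:V^*\otimes V\to V\otimes V^*$ is invertible. In [DH], closedness is part of the definition. Put
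$$S=T(V)/(\operatorname{Im}(R-q)),\qquad \Lambda=T(V)/(\operatorname{Ker}(R-q)),$$
and let $H_S,H_\Lambda$ be their Poincaré series. For $q\neq-1$ these are the two algebras of [DH]. For $q=-1$ both presentations in [DH] give $S$.

The Hecke algebra $\mathcal H_n$ acts on $V^{\otimes n}$ by $T_i\mapsto R_i$.

### Previous results

Suppose that all $\mathcal H_n$ are semisimple, that is, $q=1$ or $q$ is not a root of unity. Hai [Ha] and Davydov [Da] proved that the series are rational. For closed $R$, reciprocity is due to Lyubashenko and Gurevich [Gu] when $\Lambda$ is finite-dimensional, and to Dung and Hai [DH] without that assumption.

At roots of unity, the best results I know are Skryabin's. They assume the *source condition*: for every $n$, each indecomposable summand of $V^{\otimes n}$ is a summand of a module induced from a one-dimensional module of a parabolic subalgebra. This is automatic in the semisimple case.

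**Theorem S** ([S1, Theorem 3.1], [S2, Theorem 3.8]; valid over any field). *If $R$ satisfies the source condition, then $S$ and $\Lambda$ are Koszul, $H_S(t)H_\Lambda(-t)=1$, and*
$$H_S(t)=\prod_i(1+\beta_it)\Big/\prod_j(1-\alpha_jt),\qquad \alpha_j,\beta_i>0,$$
*where both products are polynomials with integer coefficients.*

Skryabin gave a non-closed example with $q^2=-1$ that violates the condition. He asked whether the condition holds for every closed Hecke symmetry [S1, Introduction].

### New results

A polynomial $f$ is *reciprocal* if $t^{\deg f}f(1/t)=f(t)$.

**Theorem A.** *For every Hecke symmetry in characteristic zero, with any $q\neq0$, the series $H_S$ and $H_\Lambda$ are rational. If $R$ is closed, each has the form $f(t)/g(-t)$ in lowest terms, where $f,g\in\mathbb Z[t]$ are reciprocal and have constant term 1.*

**Theorem B.** *Suppose that $q$ is not a primitive 4th or 6th root of unity. Then every Hecke symmetry in characteristic zero, closed or not, satisfies the source condition. Hence all conclusions of Theorem S hold.*

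Now let $q$ have order $\ell\ge3$. Let $D_1,\dots,D_{\ell-1}$ be the non-projective simple $\mathcal H_\ell$-modules, ordered from the trivial module to the sign module as in (F4) below. Put $\zeta=e^{\pi i/\ell}$ and
$$F_1(t)=\frac1{1-t},\qquad F_N(t)=\prod_{i=1}^{\ell-N}(1-\zeta^{N-1+2i}t)\quad(2\le N\le \ell-1).$$
In particular $F_{\ell-1}=1+t$.

**Theorem C.** *Let $q$ have order $\ell\ge3$. There are finite multisets $C_1,\dots,C_{\ell-1}$ of positive real numbers with the following properties.*

1. *$V^{\otimes\ell}$ is the direct sum of a projective module and, for each $N$, of $\sum_{c\in C_N}c^\ell$ copies of $D_N$.*
2. *$H_S(t)=\prod_N\prod_{c\in C_N}F_N(ct)$ and $H_\Lambda(t)=\prod_N\prod_{c\in C_N}F_{\ell-N}(ct)$.*
3. *The following are equivalent: the source condition holds; $S$ is Koszul; $H_S$ has only real zeros; $C_N=\varnothing$ for $2\le N\le\ell-2$.*
4. *If $R$ is closed, each $C_N$ is invariant under $c\mapsto c^{-1}$.*

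**Theorem B is sharp.** We use the known Gaussian solutions [GJ]. For $m=2,3$, let $u$ be the tensor product of the shift and clock matrices on $\mathbb C^m$. The idempotent $e=(1+u+\dots+u^{m-1})/m$ has rank $m$ and satisfies $e_1e_2e_1=e_1/m$ and $e_2e_1e_2=e_2/m$. Thus $R=q-(1+q)e$ is a Hecke symmetry when $q+q^{-1}+2=m$, that is, when $q$ has order 4 or 6 respectively. Its series $H_\Lambda=1+mt+mt^2$ has non-real zeros.

These examples are not closed. I do not settle Skryabin's question for closed symmetries with $q$ of order 4 or 6, although Theorems A and C cover those orders. Positive characteristic is not treated.

### Method

We prove a product formula for dimensions of Hom spaces (§3), and show that large tensor powers have no projective summands when $\ell\ge3$ (§4). Together these give a system of polynomial equations with a unique positive solution (§5). Galois conjugation then gives Theorem B (§6), and a trace identity gives reciprocity (§7).

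The construction in §3 is modelled on the Brauer construction [Br] and Ostrik's Frobenius functor [Os]. Section 4 uses the argument of the Kerov–Vershik ring theorem (see [BO]). Arithmetic restrictions on $q$ for *unitary* R-matrices, whose tensor powers are automatically semisimple, appear in [RW, Le].

## 2. Standard facts

All assertions are unaffected by field extension, and $R$ is defined over a finitely generated field. We may therefore work over $\mathbb C$. If $q$ has finite order $\ell\ge2$, we choose the embedding so that $q=\zeta^2$, with $\zeta=e^{\pi i/\ell}$. We assume this in §§2–5.

Modules are finite-dimensional. Write $M\circ M'$ for the module induced from $M\otimes M'$. For $n=\ell j+r$, let $A=\mathcal H_\ell^{\otimes j}\subset\mathcal H_n$ be the parabolic subalgebra of type $(\ell^j,1^r)$.

**(F1)** [DJ] The algebra $\mathcal H_n$ is symmetric and is free over its parabolic subalgebras. Induction is both left and right adjoint to restriction, the Mackey formula holds, and $M\circ M'\cong M'\circ M$.

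**(F2)** ([Du]; see also [No, Theorem 2.11].) For $j=\lfloor n/\ell\rfloor$, every $\mathcal H_n$-module $M$ is a summand of $\mathcal H_n\otimes_AM$. This uses characteristic zero.

**(F3)** [LLT] Let $\mathcal K$ be the sum of the complexified Grothendieck groups of all $\mathcal H_n$. Sending the Schur function $s_\lambda$ to the Specht module $S^\lambda$ gives an isomorphism of Hopf algebras
$$\mathrm{Sym}/(p_\ell,p_{2\ell},\dots)\cong\mathcal K .$$
Identify $\mathcal K$ with $\mathbb C[p_r:\ell\nmid r]$, equipped with the Hall form $\langle\ ,\ \rangle$. The indecomposable projectives form a basis of $\mathcal K$. For $P$ projective,
$$\langle P,M\rangle=\dim\operatorname{Hom}(P,M)=\dim\operatorname{Hom}(M,P),\qquad \dim P=\sum_\lambda\langle P,S^\lambda\rangle\dim S^\lambda .$$

**(F4)** [DJ, Ge] The algebra $\mathcal H_n$ is semisimple for $n<\ell$. The only non-semisimple block of $\mathcal H_\ell$ is that of the hook partitions. It is a Brauer tree algebra of a line without exceptional vertex. Its simple modules are $D_N=D^{(\ell-N+1,1^{N-1})}$ for $1\le N\le\ell-1$. Here $D_1$ is trivial and $D_{\ell-1}$ is the sign module.

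The projective cover of $D_N$ has class $D_{N-1}+2D_N+D_{N+1}$, where $D_0=D_\ell=0$. For $\ell\ge3$ we have $\operatorname{Ext}^1(D_M,D_N)=0$ unless $|M-N|=1$. The set $\mathcal Y$ of non-projective indecomposable $\mathcal H_\ell$-modules is finite.

**(F5)** [We, AP, GW] Let $1\le N\le\ell-1$, and let $X$ be the vector representation of $U_\zeta(\mathfrak{gl}_N)$. The rescaled braiding makes $\mathcal H_n$ act on $X^{\otimes n}$. In the semisimple quotient of the category of tilting modules,
$$X^{\otimes n}=\bigoplus_\lambda X_\lambda\otimes D^\lambda .$$
Here $\lambda\vdash n$ has at most $N$ rows and $\lambda_1-\lambda_N\le\ell-N$. Both $X_\lambda$ and $D^\lambda$ are simple, and $X_\lambda$ has quantum dimension
$$d_\lambda=s_\lambda(\zeta^{N-1},\zeta^{N-3},\dots,\zeta^{1-N})\ge1 .$$
The other indecomposable tilting summands of $X^{\otimes n}$ have quantum dimension zero. The multiplicity of the Weyl module $\lambda$ in the tilting summand $\mu$ is $[S^\lambda:D^\mu]$.

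## 3. A product formula

### 3.1. A Green ring

Call $X_1\circ\dots\circ X_j\circ\mathcal H_r$ a *standard module of level $j$* if the $X_i$ are $\mathcal H_\ell$-modules. Let $\mathcal A_n$ consist of the summands of direct sums of standard $\mathcal H_n$-modules. Let $\mathcal G_n$ be the complex vector space with basis the indecomposables of $\mathcal A_n$. Thus only direct sums give relations in $\mathcal G_n$.

Proper parabolic subalgebras of $\mathcal H_\ell$ are semisimple. By the Mackey formula, the restriction of a module in $\mathcal A_{a+b}$ to $\mathcal H_a\otimes\mathcal H_b$ is therefore a sum of outer tensor products of modules in $\mathcal A_a$ and $\mathcal A_b$. Induction and restriction make $\mathcal G=\bigoplus\mathcal G_n$ a commutative graded bialgebra.

The projectives span a subalgebra of $\mathcal G$, which (F3) identifies with $\mathbb C[p_r:\ell\nmid r]$. Let $\mathcal D$ be the span of all products of two elements of positive degree. For $\ell\nmid r$, the functional $\pi_r=\langle-,p_r\rangle$ vanishes on $\mathcal D$.

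Let $\operatorname{PHom}$ denote the space of maps that factor through a projective. In this section, $(M,M')$ denotes either $\dim\operatorname{Hom}(M,M')$ throughout or $\dim\operatorname{PHom}(M,M')$ throughout. Both are multiplicative on outer tensor products, and induction and restriction preserve projectives. So in both cases
$$(xy,z)=(x\otimes y,\Delta z),\qquad (z,xy)=(\Delta z,x\otimes y).\tag{1}$$

### 3.2. Exchanging blocks of $\ell$ strands

Let $n=\ell j+r$. For $1\le i<j$, put $b_i=T_w$, where $w$ exchanges the $i$th and $(i+1)$st blocks of $\ell$ letters and preserves the order within each block. The $b_i$ satisfy the braid relations, and conjugation by $b_i$ exchanges the corresponding factors of $A$.

For an $\mathcal H_n$-module $M$ and an $A$-map $f:X_1\otimes\dots\otimes X_j\to M$, define the $A$-map
$$\sigma_if=b_i\,f\,\mathrm{flip}_i .$$
For indecomposable $\mathcal H_\ell$-modules $Y_1,\dots,Y_j$, put
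$$\operatorname{Br}_{Y_1,\dots,Y_j}(M)=\operatorname{Hom}_A(Y_1\otimes\dots\otimes Y_j,M)\big/\{\text{maps that are not split injective}\}.$$
This is the multiplicity space of the summand $Y_1\otimes\dots\otimes Y_j$ in $M|_A$. The $\sigma_i$ induce maps between these spaces.

**Lemma 1.** *If $Y_i$ is not projective, then $\sigma_i^2=1$ on $\operatorname{Br}_{Y_1,\dots,Y_j}(M)$.*

*Proof.* Work in the copy of $\mathcal H_{2\ell}$ on the two blocks. Consider the centralizer of the first factor $\mathcal H_\ell$. Let $\mathfrak a$ be its ideal of elements that act on every module by an $\mathcal H_\ell$-map factoring through a projective.

The element $J=T_\ell\cdots T_1T_1\cdots T_\ell$ lies in this centralizer, and the quadratic relation gives
$$J-q^\ell=(q-1)\sum_{a=1}^{\ell}q^{a-1}T_{(a,\ell+1)}=(q-1)q^{\ell-1}\sum_dq^{-l(d)}T_dT_\ell T_{d^{-1}} .$$
Here $d$ runs over the minimal representatives of $\mathfrak S_\ell/\mathfrak S_{\ell-1}$. The last sum is the relative trace of the $\mathcal H_{\ell-1}$-linear map $T_\ell$. It factors through $\mathcal H_\ell\otimes_{\mathcal H_{\ell-1}}M$, which is projective. Since $q^\ell=1$, we get $J\equiv1\pmod{\mathfrak a}$.

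In the braid group, $b_i^2$ is a product of $\ell$ conjugates of $J$ by braids on the second block: wind the strands of the second block around the first block one at a time. Hence $b_i^2-1\in\mathfrak a$. If $(b_i^2-1)f$ were split injective, $Y_i$ would be projective. ∎

For $n=\ell k$ and any indecomposable $Y$, write $\operatorname{Br}_Y=\operatorname{Br}_{Y,\dots,Y}$, with $k$ entries, and put
$$\tau_{Y,k}(M)=\operatorname{tr}\big(\sigma_1\cdots\sigma_{k-1}\mid\operatorname{Br}_Y(M)\big).$$
For $Y\in\mathcal Y$, Lemma 1 shows that this is the trace of a $k$-cycle in a representation of $\mathfrak S_k$.

For $I\in\mathcal A_n$ and $f\in\operatorname{End}(I)$, put $\operatorname{Tr}(f)=\sum_za_z$, where $a_z=z[I_z]\in\mathcal G_n$ and $I_z$ is the generalized eigenspace of $f$ with eigenvalue $z$. The coefficient of an indecomposable in $\operatorname{Tr}(f)$ is the trace of $f$ on its multiplicity space. Thus $\operatorname{Tr}$ is linear and vanishes on commutators. It is also multiplicative for the induction product.

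The module $\mathcal H_n\otimes_AX^{\otimes j}$ has automorphisms
$$s_i:h\otimes x\longmapsto hb_i\otimes\mathrm{flip}_i(x).$$
Under adjunction, precomposition with $s_i$ is $\sigma_i$. Define
$$\psi_k(X)=\operatorname{Tr}(s_{k-1}\cdots s_1\mid X^{\circ k})\in\mathcal G_{\ell k}.$$

**Lemma 2.**

(a) *For $M\in\mathcal A_{\ell k}$ we have $(\psi_k(X),M)=\sum_Y(X,Y)\,\tau_{Y,k}(M)$, summed over all indecomposable $\mathcal H_\ell$-modules $Y$.*

(b) *For $Y\in\mathcal Y$, the functional $\tau_{Y,k}$ vanishes on $\mathcal D$.*

(c) *For $Y\in\mathcal Y$ and $X$ indecomposable, $\tau_{Y,k}(\psi_k(X))=k\,\delta_{X,Y}$.*

*Proof.* (a) The left side is the trace of $\sigma_1\cdots\sigma_{k-1}$ on $\operatorname{Hom}_A(X^{\otimes k},M)$, respectively on $\operatorname{PHom}_A(X^{\otimes k},M)$.

Let $Z$ be the sum of all indecomposable $\mathcal H_\ell$-modules, and let $E=\operatorname{End}(Z)$, with idempotents $e_Y$. Let $L$ be $\operatorname{Hom}(X,Z)$, respectively $\operatorname{PHom}(X,Z)$. Since $M|_A$ is a sum of outer tensor products, $B=\operatorname{Hom}_A(Z^{\otimes k},M)$ is a projective right $E^{\otimes k}$-module. Composition identifies our space with $B\otimes_{E^{\otimes k}}L^{\otimes k}$, on which $\sigma_i$ acts as $\sigma_i\otimes\mathrm{flip}_i$.

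Filter $L$ by its radical series, and $L^{\otimes k}$ by total degree. The associated graded space is
$$\bigoplus_{Y_1,\dots,Y_k}\operatorname{Br}_{Y_1,\dots,Y_k}(M)\otimes e_{Y_1}\operatorname{gr}L\otimes\dots\otimes e_{Y_k}\operatorname{gr}L .$$
Only constant tuples contribute to the trace of the cycle. The cyclic permutation of $(e_Y\operatorname{gr}L)^{\otimes k}$ has trace $\dim e_YL=(X,Y)$. This proves (a).

(b) Let $M',M''$ have positive degrees $a$ and $\ell k-a$. The Mackey components of $(M'\circ M'')|_A$ are indexed by tuples $(a_1,\dots,a_k)$ with $0\le a_i\le\ell$ and sum $a$. If $0<a_i<\ell$, the component is projective over the $i$th factor of $A$, so it contributes nothing to $\operatorname{Br}_Y$.

Other components exist only if $a=\ell m$. They are the translates of $M'\otimes M''$ by the products of $b_i$ that lift the minimal representatives of $\mathfrak S_k/(\mathfrak S_m\times\mathfrak S_{k-m})$. Hence
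$$\operatorname{Br}_Y(M'\circ M'')=\operatorname{Ind}_{\mathfrak S_m\times\mathfrak S_{k-m}}^{\mathfrak S_k}\big(\operatorname{Br}_YM'\otimes\operatorname{Br}_YM''\big).$$
A $k$-cycle has trace zero on this representation.

(c) By the last formula, $\operatorname{Br}_Y(X^{\circ k})=0$ unless $X=Y$. In that case it is $\mathbb C\mathfrak S_k$, and $s_{k-1}\cdots s_1$ acts by right multiplication by the cycle $w=\sigma_1\cdots\sigma_{k-1}$. The map $x\mapsto wxw$ fixes exactly $k$ elements of $\mathfrak S_k$. ∎

**Lemma 3.** *The algebra $\mathcal G$ is generated by the $p_r$ with $\ell\nmid r$ and the $\psi_k(Y)$ with $k\geq1$, $Y\in\mathcal Y$.*

*Proof.* We use induction on the level $j$. Level zero consists of projectives.

Let $Z=\bigoplus_{Y\in\mathcal Y}Y$, $E=\operatorname{End}(Z)$ and $I=Z^{\circ j}\circ\mathcal H_r$. A standard module with a projective factor $X_i$ is a summand of a sum of modules of lower level. So every indecomposable that first appears at level $j$ is a summand of $I$, and its class is $\operatorname{Tr}$ of an idempotent in $B=\operatorname{End}(I)$. It suffices to compute $\operatorname{Tr}(B)$ modulo classes of lower level.

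Let $\mathfrak l\subset B$ be the ideal of maps factoring through sums of standard modules of lower level. Identify $B$ with $\operatorname{Hom}_A(Z^{\otimes j},I)$ and use the Mackey decomposition of $I|_A$.

If a double coset representative does not normalize $\mathfrak S_\ell^j$, its component is induced from a parabolic subalgebra of $A$ with fewer than $j$ blocks of size $\ell$. Maps into that component give elements of $\mathfrak l$. The remaining representatives form $\mathfrak S_j\times\mathfrak S_r$, and their components are copies of $Z^{\otimes j}$. Therefore $B/\mathfrak l$ is generated by $E^{\otimes j}$, the $s_i$, and $\operatorname{End}_{\mathcal H_r}(\mathcal H_r)$.

The $s_i$ permute the factors of $E^{\otimes j}$, and the last algebra commutes with both. Hence
$$\mathfrak n=\mathfrak l+B\cdot\operatorname{rad}(E^{\otimes j})$$
is a two-sided ideal, nilpotent modulo $\mathfrak l$. For $f\in\mathfrak n$, the generalized eigenspaces with nonzero eigenvalue are therefore summands of modules of lower level. So $\operatorname{Tr}(f)$ has lower level.

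The same Mackey decomposition shows that $\mathfrak n$ contains every $A$-map $Z^{\otimes j}\to I$ that is not split injective on any summand $Y_1\otimes\dots\otimes Y_j$. By Lemma 1, $s_i^2-1\in\mathfrak n$. Thus $B/\mathfrak n$ is a quotient of
$$\big((E/\operatorname{rad}E)^{\otimes j}\rtimes\mathfrak S_j\big)\otimes\operatorname{End}_{\mathcal H_r}(\mathcal H_r).$$

Modulo commutators, this algebra is spanned by elements $w(e_{Y_1}\otimes\dots\otimes e_{Y_j})\otimes h$, where $w$ is a product of standard cycles on consecutive intervals and $Y_i$ is constant on each interval. The value of $\operatorname{Tr}$ on such an element is a product of elements $\psi_k(Y)$ with $\operatorname{Tr}(h)$. The latter is a combination of projectives. ∎

A formal sum $M=\sum_nM_n$, with $M_n\in\mathcal G_n$, is *group-like* if $M_0=1$ and $\Delta M=M\otimes M$. We write $\pi_r(M)=\pi_r(M_r)$ and $\tau_{Y,k}(M)=\tau_{Y,k}(M_{\ell k})$.

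**Proposition 4.** *For group-like $M,M'$ and either pairing,*
$$\log\sum_n(M_n,M'_n)t^n=\sum_{\ell\nmid r}\pi_r(M)\pi_r(M')\frac{t^r}r+\sum_{k\ge1}\frac{t^{\ell k}}k\sum_{Y,Y'\in\mathcal Y}\big((Y,Y')-\langle Y,Y'\rangle\big)\tau_{Y,k}(M)\tau_{Y',k}(M').$$

*Proof.* For $Y\in\mathcal Y$, write $Y=\sum a_PP$ in $\mathcal K$, with the $P$ indecomposable projective. Put $z_k(Y)=\psi_k(Y)-\sum a_P\psi_k(P)$. Lemma 2(a) gives
$$(z_k(Y),x)=\sum_{Y'\in\mathcal Y}\big((Y,Y')-\langle Y,Y'\rangle\big)\tau_{Y',k}(x),\tag{2}$$
because the terms with $Y'$ projective vanish by (F3).

By Lemma 3 and Lemma 2(b),(c), the $\tau_{Y,k}/k$ with $Y\in\mathcal Y$ are coordinates on $\mathcal G_{\ell k}$ modulo $\mathcal D$, with dual basis $z_k(Y)$. For $\ell\nmid n$, the space $\mathcal G_n$ is spanned by $p_n$ modulo $\mathcal D$. Thus for $x\in\mathcal G_n$ we have, modulo $\mathcal D$,
$$x\equiv\frac{\pi_n(x)}np_n\quad(\ell\nmid n),\qquad x\equiv\frac1k\sum_{Y\in\mathcal Y}\tau_{Y,k}(x)z_k(Y)\quad(n=\ell k).\tag{3}$$

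By (1), the functional $(-,M')$ is an algebra homomorphism. So the coefficient of $t^n$ on the left side of the formula is $((\log M)_n,M'_n)$.

The elements $(\log M)_n$ and $(\log M')_n$ are primitive, hence orthogonal to $\mathcal D$ on both sides. They are congruent to $M_n$ and $M_n'$ modulo $\mathcal D$. The coefficient therefore equals $(M_n,(\log M')_n)$, and in this expression $M_n$ may be changed modulo $\mathcal D$. Substitute (3) for $M_n$, apply (2), and use that $\pi_n$ and $\tau_{Y',k}$ vanish on $\mathcal D$. ∎

## 4. Positive group-like elements

Call a group-like element *positive* if every nonzero coefficient of an indecomposable in it is a real number at least 1.

By (F2), $\mathbf V=\sum_n[V^{\otimes n}]$ is such an element. For $Y\in\mathcal Y$, put $U_Y=\operatorname{Br}_Y(V^{\otimes\ell})$. Then $\operatorname{Br}_Y(V^{\otimes\ell k})=U_Y^{\otimes k}$, and $\sigma_i$ acts by one fixed operator $\sigma$ on the factors $i,i+1$.

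By Lemma 1, $\sigma$ is a Hecke symmetry on $U_Y$ with parameter 1. The cycle index formula and Theorem S give
$$\exp\sum_k\tau_{Y,k}(\mathbf V)\frac{t^k}k=H_{S(U_Y,\sigma)}(t)=\frac{\prod_{\beta\in B_Y}(1+\beta t)}{\prod_{\alpha\in A_Y}(1-\alpha t)}.\tag{4}$$
Here $A_Y$ and $B_Y$ are finite multisets of positive numbers, each stable under $\operatorname{Aut}(\mathbb C)$.

For $1\le N\le\ell-1$, put $W^N_n=\sum_\lambda d_\lambda[D^\lambda]$, with $\lambda$ as in (F5). The identity $X^{\otimes(a+b)}=X^{\otimes a}\otimes X^{\otimes b}$ shows that these $D^\lambda$ restrict to sums of outer tensor products. Together with (F2), it shows that $W^N$ is a positive group-like element. Note that $W^1_n$ is the trivial module. Put
$$[N]_r=\sum_{i=1}^N\zeta^{r(N+1-2i)}.$$

**Lemma 5.** *For $\ell\nmid r$ and $Y\in\mathcal Y$,*
$$\pi_r(W^N)=[N]_r,\qquad \tau_{Y,k}(W^N)=\delta_{Y,D_N}(-1)^{(N-1)(k-1)}.$$
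*Moreover, $\sum_n\dim\operatorname{Hom}(W^N_n,W^1_n)t^n=F_N(t)$.*

*Proof.* By (F5), the image of $W^N$ in $\mathcal K$ is $\sum_\lambda s_\lambda(\zeta^{N-1},\dots,\zeta^{1-N})[S^\lambda]$. The Cauchy identity gives the value of $\pi_r$.

For $n=\ell$, the only hook allowed in (F5) is $\lambda=(\ell-N+1,1^{N-1})$. For it, $d_\lambda$ is the quantum binomial coefficient $\binom{\ell-1}{N-1}_\zeta=1$, so $X_\lambda$ is invertible. The multiplicity object of $Y^{\otimes k}$ in $X^{\otimes\ell k}$ is thus $X_\lambda^{\otimes k}$ for $Y=D_N$, and zero for other $Y\in\mathcal Y$. By Lemma 1, $\sigma$ acts on the simple object $X_\lambda^{\otimes2}$ by a sign $\varepsilon$. Hence $\tau_{Y,k}(W^N)=\delta_{Y,D_N}\varepsilon^{k-1}$.

For $N=1$ we have $\varepsilon=q^{\ell^2}=1$, and the last assertion is clear.

Let $N\ge2$ and $s=(-1)^{N-1}$. Inverting the Cartan matrix in (F4) gives $\langle D_N,D_1\rangle=s(1-N/\ell)$. By Proposition 4,
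$$\sum_n\dim\operatorname{Hom}(W^N_n,W^1_n)t^n=\frac{(1-st^\ell)^{N/\ell}\,(1-\varepsilon t^\ell)^{\varepsilon s(1-N/\ell)}}{\prod_{i=1}^N(1-\zeta^{N+1-2i}t)} .$$
The left side is a polynomial, since $\lambda=(n)$ is allowed only for $n\le\ell-N$. As $N/\ell$ is not an integer, this forces $\varepsilon=s$. The right side is then $F_N(t)$. ∎

**Lemma 6.** *Let $\ell\ge3$ and let $M$ be a positive group-like element. For all large $n$, no projective indecomposable occurs in $M_n$.*

*Proof.* Put $d=\dim M_1$, so that $\dim M_n=d^n$. Let $\square=(r^r)$. The hook formula gives $\dim S^\square\ge(r/2e)^{r^2}$, so we can fix $r$ with $\dim S^\square>d^{r^2}$. By (F3) and positivity, every projective $P$ occurring in $M_{r^2}$ satisfies $\langle P,S^\square\rangle=0$.

Suppose that projectives $P_n$ occur in $M_n$ for infinitely many $n$. For an $\mathcal H_m$-module $L$ with $m\le n$, put
$$\varphi_n(L)=\dim\operatorname{Hom}_{\mathcal H_m}(P_n,L)/\dim P_n .$$
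The restriction of $P_n$ to $\mathcal H_m$ is projective, and its indecomposable summands occur in $M_m$. The values of $\varphi_n$ on simple modules lie in $[0,1]$. A subsequence therefore converges to a linear functional $\varphi$ on the real form of $\mathcal K$ such that $\varphi(1)=1$ and
$$\varphi(p_1x)=\varphi(x),\qquad\varphi\ge0\text{ on modules},\qquad\varphi(S^\square)=0.\tag{5}$$
The first condition in (5) is Frobenius reciprocity.

If $D$ is a simple $\mathcal H_m$-module, then $p_1^m-D$ is the class of a module. So (5) implies $0\le\varphi(D)\le\varphi(1)$. The solutions of (5) with $\varphi(1)=1$ thus form a nonempty compact convex set. Replace $\varphi$ by an extreme point of this set.

Both $x\mapsto\varphi(Dx)$ and $x\mapsto\varphi((p_1^m-D)x)$ are nonnegative on modules, and their sum is $\varphi$. Hence both satisfy (5). Extremality gives $\varphi(Dx)=\varphi(D)\varphi(x)$. So $\varphi$ defines a ring homomorphism on $\mathrm{Sym}$ that is nonnegative on Schur functions and kills $s_\square$ and all $p_{\ell k}$.

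By the Edrei–Thoma theorem [BO], nonnegativity on Schur functions implies
$$h(t):=\sum_n\varphi(h_n)t^n=e^{\gamma t}\prod_i\frac{1+\beta_it}{1-\alpha_it},\qquad \alpha_i,\beta_i,\gamma\ge0 .$$
Since a Schur function is killed, $\gamma=0$ and only finitely many parameters are nonzero.

By Lemma 5,
$$h(\zeta t)h(\zeta^{-1}t)=\sum_n\varphi(W^2_n)t^n .$$
This rational function has nonnegative coefficients and no positive pole. By Pringsheim's theorem it has no pole at all.

If some $\alpha_i$ were positive, it would have a pole at $\zeta^{-1}/\alpha_i$. Indeed, $\zeta^{-2}$ is not real, so $h(\zeta^{-2}/\alpha_i)\neq0$. Hence all $\alpha_i$ vanish. Then $0=\varphi(p_\ell)=\pm\sum\beta_i^\ell$, so all $\beta_i$ vanish. This contradicts $\varphi(p_1)=1$. ∎

## 5. Proof of Theorem C(1) and C(2)

Let $\ell\ge3$. For a positive group-like element $M$, put
$$Q^M_N(t)=\sum_n\dim\operatorname{PHom}(M_n,W^N_n)\,t^n\quad(1\le N\le\ell-1),\qquad Q^M_0=Q^M_\ell=1 .$$
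Suppose that a nonzero map from an indecomposable $K$ to a simple module factors through a projective. Then $K$ surjects onto the projective cover of that simple module, so $K$ is projective.

By Lemma 6, each $Q^M_N$ is therefore a polynomial. It has nonnegative coefficients and constant term 1. Also $\operatorname{PHom}(Y,D_N)=0$ for $Y\in\mathcal Y$. Proposition 4 and Lemma 5 give
$$\log Q^M_N=\sum_{\ell\nmid r}\pi_r(M)[N]_r\frac{t^r}r-\sum_{k}\sum_{Y\in\mathcal Y}(-1)^{(N-1)(k-1)}\langle Y,D_N\rangle\,\tau_{Y,k}(M)\frac{t^{\ell k}}k .\tag{6}$$
This also holds for $N=0$ and $N=\ell$, because $[0]_r=[\ell]_r=0$ for $\ell\nmid r$.

Now use $\zeta^\ell=-1$ and the identities
$$(\zeta^r+\zeta^{-r})[N]_r=[N-1]_r+[N+1]_r,\qquad\langle Y,D_{N-1}+2D_N+D_{N+1}\rangle=[Y:D_N].$$
The terms $\pi_r(M)$ cancel, and we obtain
$$\frac{Q^M_N(\zeta t)\,Q^M_N(\zeta^{-1}t)}{Q^M_{N-1}(t)\,Q^M_{N+1}(t)}=\exp\sum_k\sum_{Y\in\mathcal Y}(-1)^{N(k-1)}[Y:D_N]\,\tau_{Y,k}(M)\frac{t^{\ell k}}k .\tag{7}$$

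**The module $V^{\otimes\ell}$.** Take $M=\mathbf V$ and write $Q_N=Q_N^{\mathbf V}$. By (4), for even $N$ the right side of (7) is
$$\prod_{Y\in\mathcal Y}\left(\frac{\prod_{\beta\in B_Y}(1+\beta t^\ell)}{\prod_{\alpha\in A_Y}(1-\alpha t^\ell)}\right)^{[Y:D_N]} .$$
For odd $N$ the roles of $A_Y$ and $B_Y$ are exchanged.

The left side of (7) has no positive pole. Hence $A_Y=\varnothing$ if $Y$ has a composition factor $D_N$ with $N$ even, and $B_Y=\varnothing$ if it has one with $N$ odd.

If $Y$ is a summand of $V^{\otimes\ell}$, then $\sum\alpha+\sum\beta=\dim U_Y>0$. So the indices of all composition factors of $Y$ have the same parity. By (F4), $Y$ is simple.

Let $C_N$ consist of the positive $\ell$th roots of the elements of $A_{D_N}$ for odd $N$, and of $B_{D_N}$ for even $N$. Then
$$\tau_{D_N,k}(\mathbf V)=(-1)^{(N-1)(k-1)}\sum_{c\in C_N}c^{\ell k},\tag{8}$$
and $\tau_{Y,k}(\mathbf V)=0$ for all other $Y\in\mathcal Y$. The case $k=1$ proves C(1).

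**Solving the equations.** Equation (7) now reads
$$Q_N(\zeta t)\,Q_N(\zeta^{-1}t)=Q_{N-1}(t)\,Q_{N+1}(t)\prod_{c\in C_N}(1+c^\ell t^\ell),\qquad Q_0=Q_\ell=1.\tag{9}$$

We claim that (9) has at most one solution in polynomials with constant term 1 and no positive zeros. Fix $t_0\neq0$. Let $o_N(j)\ge0$ be the order of $Q_N$ at $t_0\zeta^j$, and let $m_N(j)$ be the order there of the product over $C_N$. Then
$$o_N(j+1)+o_N(j-1)=o_{N-1}(j)+o_{N+1}(j)+m_N(j).$$

If no $t_0\zeta^j$ is positive, all $m_N(j)$ vanish. Summing over $j$ modulo $2\ell$ shows that $\sum_jo_N(j)$ is an affine function of $N$. It vanishes at $N=0$ and $N=\ell$, so all $o_N(j)$ vanish.

Otherwise we may take $t_0>0$. Then $o_N(0)=m_N(0)=0$ for all $N$. The equation at $j=0$ forces $o_N(1)=0$, and the recursion then determines every $o_N(j)$. This proves the claim.

By Lemma 5 and (7) applied to each $W^L$, the polynomials $\prod_L\prod_{c\in C_L}Q_N^{W^L}(ct)$ form such a solution. They therefore equal the $Q_N$. Comparing (6) for $N=1$ gives
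$$\pi_r(\mathbf V)=\sum_N[N]_r\sum_{c\in C_N}c^r\qquad(\ell\nmid r).\tag{10}$$

**The series.** We have $S_n^*=\operatorname{Hom}(V^{\otimes n},W^1_n)$. The formula of Proposition 4 is linear in the numbers $\pi_r(M)$ and $\tau_{Y,k}(M)$. So (8), (10) and Lemma 5 give the stated product for $H_S$.

Since $q\ne-1$, the algebra $\Lambda$ is the algebra $S$ of the Hecke symmetry $-qR^{-1}$. The automorphism $T_i\mapsto-qT_i^{-1}$ exchanges the trivial and sign modules, so it reverses the Brauer line and exchanges $D_N$ with $D_{\ell-N}$. It sends $b_i$ to $\pm b_i^{-1}$, and hence $\sigma$ to $\pm\sigma$. By (8) it exchanges $C_N$ and $C_{\ell-N}$. This proves C(2). ∎

## 6. Proof of Theorem C(3) and Theorem B

By (F2), $V^{\otimes n}$ is a summand of $(V^{\otimes\ell})^{\circ j}\circ V^{\circ r}$, where $j=\lfloor n/\ell\rfloor$. This gives the following criterion.

> $(*)$ If $V^{\otimes\ell}$ is a direct sum of projective and one-dimensional modules, then the source condition holds.

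*Proof of C(3).* If $C_N=\varnothing$ for $2\le N\le\ell-2$, the source condition follows from C(1) and $(*)$. It implies that $S$ is Koszul, by Theorem S.

The quadratic dual $S^!$ is the algebra $\Lambda$ of the transposed symmetry $R^*$. By C(2), its series has only positive poles. If $S$ is Koszul, then $H_S(t)H_{S^!}(-t)=1$, so $H_S$ has only real zeros.

Finally, for $2\le N\le\ell-2$ the polynomial $F_N$ has the non-real zero $\zeta^{N+1}$. Such zeros cannot cancel in C(2). So if $H_S$ has only real zeros, these $C_N$ are empty. ∎

*Proof of Theorem B.* In the semisimple case there is nothing to prove. For $\ell=2$ we have $\mathcal H_2\cong\mathbb C[x]/(x^2)$, so $(*)$ applies. For $\ell=3$ the range $2\le N\le\ell-2$ is empty.

Let $\ell=5$ or $\ell\ge7$. There is an integer $j$ prime to $\ell$ with $2\le j\le\ell/2$. Choose $\gamma\in\operatorname{Aut}(\mathbb C)$ with $\gamma(q)=q^j$, and put $\theta=\pi/\ell$. We claim that
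$$|\gamma([N]_1)|=\frac{|\sin Nj\theta|}{\sin j\theta}<\frac{\sin N\theta}{\sin\theta}=[N]_1\qquad(2\le N\le\ell-2).\tag{11}$$

By the symmetry $N\leftrightarrow\ell-N$, assume $N\le\ell/2$. If $Nj\le\ell$, use that
$$\frac{\sin Nx}{\sin x}=\sum_{i=1}^N\cos\big((N+1-2i)x\big)$$
is nonnegative and strictly decreasing on $(0,\pi/N]$. If $Nj>\ell$, then
$$\sin N\theta\,\sin j\theta\ge\frac{4Nj}{\ell^2}>\frac4\ell>\sin\theta .$$
This proves (11). For $N=1$ and $N=\ell-1$ we have $[N]_1=1$.

By (4), $\gamma$ permutes the multiset $\{c^\ell:c\in C_N\}$. Hence $\sum_{c\in C_N}|\gamma(c)|=\sum_{c\in C_N}c$. Apply $\gamma$ to (10) with $r=1$:
$$\dim V=|\gamma(\dim V)|\le\sum_N|\gamma([N]_1)|\sum_{c\in C_N}c\le\sum_N[N]_1\sum_{c\in C_N}c=\dim V .$$
By (11), equality forces $C_N=\varnothing$ for $2\le N\le\ell-2$. Now apply C(3). ∎

## 7. Proof of Theorem A and Theorem C(4)

Now $q$ is arbitrary. Theorems S, B and C(2) show that $H_S$ and $H_\Lambda$ are rational, with only positive poles and no positive zeros. By Fatou's lemma, their reduced numerators and denominators, normalized to have constant term 1, have integer coefficients.

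Assume that $R$ is closed. Put $H=H_S$ and $G(t)=H(t)/H(1/t)$. We will show that $G$ has no zeros or poles in $\mathbb C^\times$.

### 7.1. Traces of Coxeter elements

For $n\ge1$, put
$$\theta_n=\operatorname{tr}(R_1\cdots R_{n-1}\mid V^{\otimes n}),\qquad\bar\theta_n=\operatorname{tr}(R_1^{-1}\cdots R_{n-1}^{-1}\mid V^{\otimes n}).$$
Let $\Theta(t)=\sum_{n\ge1}\theta_nt^n$ and $\bar\Theta(t)=\sum_{n\ge1}\bar\theta_nt^n$. If $q=1$, the cycle index formula gives $\Theta=\bar\Theta=tH'/H$.

Let $q\ne1$. Ram's Frobenius formula [Ra] says that $(q-1)\operatorname{tr}(T_1\cdots T_{n-1}\mid S^\lambda)$ is the Hall product of $s_\lambda$ with $\exp\sum_r(q^r-1)p_r/r$. For the $T_i^{-1}$ the same holds with $q^{-1}$ in place of $q$.

The class of $\sum_nV^{\otimes n}$ in the Grothendieck ring is group-like, so it has the form $\exp\sum\pi_rp_r/r$. In the semisimple case, $H=\exp\sum\pi_rt^r/r$. At a root of unity the sums run over $\ell\nmid r$, and Proposition 4 gives the same formula for $H$ up to a factor that is a series in $t^\ell$. In both cases,
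$$1+(q-1)\Theta(t)=\frac{H(qt)}{H(t)},\qquad1+(q^{-1}-1)\bar\Theta(t)=\frac{H(t/q)}{H(t)}.\tag{12}$$

### 7.2. A functional equation

Write $R=\sum x_i\otimes y_i$, where the $x_i$ form a basis of $\operatorname{End}V$, and write $R^{-1}=\sum x'_j\otimes y'_j$. Define operators on $\operatorname{End}V$ by
$$\Phi(u)=\sum_i\operatorname{tr}(y_iu)\,x_i,\qquad\Psi(u)=\sum_j\operatorname{tr}(ux'_j)\,y'_j .$$
Taking partial traces one at a time gives $\theta_n=\operatorname{tr}\Phi^{n-1}(1)$ and $\bar\theta_n=\operatorname{tr}\Psi^{n-1}(1)$.

Closedness means that $\Phi$ is invertible, or equivalently that the $y_i$ also form a basis. Define $\theta_n=\operatorname{tr}\Phi^{n-1}(1)$ for all $n\in\mathbb Z$, and put $\Gamma=\Phi^{-1}(1)$.

Multiply the identity $R_2^{-1}R_1R_2=R_1R_2R_1^{-1}$ by $\Gamma$ in the third factor, and take the trace over that factor. The right side becomes $1\otimes 1=\sum_ix_i\operatorname{tr}(y_i\Gamma)\otimes1$. Comparing coefficients of the $x_i$ gives the standard quantum trace identity (cf. [GPS]):
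$$\sum_{i,j}\operatorname{tr}(y'_jy_i\Gamma)\,x'_jux_i=\operatorname{tr}(\Gamma u)\cdot1\qquad(u\in\operatorname{End}V).$$
In terms of matrix units $E_{ab}$, this says
$$\sum_{i,j}\operatorname{tr}(y'_jy_i\Gamma)\,x'_j\otimes x_i=\sum_{a,b}E_{ab}\Gamma\otimes E_{ba}.$$
Apply $\operatorname{tr}(u\,\cdot)$ to the first factor. The result is $\Phi(\Gamma\Psi(u))=\Gamma u$. Consequently
$$\theta_{-n}=\operatorname{tr}(\Gamma\Psi^n(1))\qquad(n\ge0).$$

Since $R^{-1}=q^{-1}(R-q+1)$, we have $\operatorname{tr}(\Gamma\Psi(u))=\kappa\operatorname{tr}u$, where $q\kappa=1-(q-1)\theta_0$. Therefore $\theta_{-n}=\kappa\bar\theta_n$ for $n\ge1$.

The rational function $\Theta(t)=\operatorname{tr}\big(t(1-t\Phi)^{-1}(1)\big)$ has expansion $-\sum_{n\ge0}\theta_{-n}t^{-n}$ at infinity. Hence
$$\Theta(t)=-\theta_0-\kappa\,\bar\Theta(1/t).\tag{13}$$
For $q\ne1$, equations (12) and (13) give
$$G(qt)=q\kappa\,G(t).\tag{14}$$

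### 7.3. The zeros and poles of $G$

**Case $q=1$.** Here $\kappa=1$, and (13) says $tG'/G=-\theta_0$. So $G$ has no zeros or poles in $\mathbb C^\times$.

**Case $q$ of infinite order.** By (14), the finite set of zeros and poles of $G$ in $\mathbb C^\times$ is stable under multiplication by $q$. So it is empty. This recovers the theorem of [DH].

**Case $q$ of order $\ell\ge3$.** By C(2), these zeros and poles lie on rays $\zeta^j\mathbb R_{>0}$ with $j=0$ or $3\le j\le2\ell-3$. By (14), their set is stable under multiplication by $\zeta^2$. If it were nonempty, it would meet the ray $j=1$ or the ray $j=2$. So it is empty.

**Case $q=-1$.** Now $\mathcal Y=\{D_1\}$ and $\langle D_1,D_1\rangle=\tfrac12$. Put
$$U=U_{D_1}=\operatorname{Ker}(R+1)/\operatorname{Im}(R+1).$$
Proposition 4 and (4) give
$$H(t)H(-t)=H_{S(U,\sigma)}(t^2).\tag{15}$$

We claim that $\sigma$ is closed. It is induced by $b=R_2R_1R_3R_2$ on $V^{\otimes2}\otimes V^{\otimes2}$. The half-adjoint $b^\sharp$ is a composite of four copies of $R^\sharp$ tensored with identities, so it is invertible.

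Let $L_1\subset L_2\subset L_3$ be the filtration $\operatorname{Im}(R+1)\subset\operatorname{Ker}(R+1)\subset V^{\otimes2}$. Then $b(L_i\otimes L_j)\subset L_j\otimes L_i$. In an adapted basis, $b^\sharp$ is therefore block triangular. Its diagonal blocks are square, and they are the half-adjoints of the induced maps $\mathrm{gr}_i\otimes\mathrm{gr}_j\to\mathrm{gr}_j\otimes\mathrm{gr}_i$. They are all invertible, and the block $i=j=2$ is $\sigma^\sharp$. This proves the claim.

By (15) and the case $q=1$, the product $G(t)G(-t)$ has no zeros or poles in $\mathbb C^\times$. By (14), it is a nonzero constant times $G(t)^2$. So the same holds for $G$.

### 7.4. Conclusion

In every case, the multisets of zeros and of poles of $H_S$ are invariant under inversion. Write $H_S=f(t)/g(-t)$ in lowest terms. Then $t^{\deg f}f(1/t)$ is a constant multiple of $f(t)$, and the constant is 1 because $f(1)\ne0$. The same argument applies to $g$. This proves Theorem A for $S$.

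In the semisimple case and for $q=-1$, the assertion for $\Lambda$ follows from $H_\Lambda(t)=1/H_S(-t)$.

Let $\ell\ge3$. The zeros and poles of a product $\prod_N\prod_{c\in C_N}F_N(ct)$ determine the multisets $C_N$. Indeed, the poles give $C_1$. Then $C_2,C_3,\dots$ are read off in turn, because $F_N$ vanishes at $\zeta^{N+1}$ while no $F_M$ with $M>N$ has a zero on that ray.

The zeros and poles of each $F_N$ are invariant under inversion. So in $\mathbb C^\times$, the function $H_S(1/t)$ has the same zeros and poles as $\prod_N\prod_{c\in C_N}F_N(t/c)$. It follows that $C_N=C_N^{-1}$, which is C(4).

By C(2), the zeros and poles of $H_\Lambda$ are then invariant under inversion as well. The argument just given for $f$ and $g$ completes the proof of Theorem A. ∎

## References

- [AP] H. H. Andersen, J. Paradowski, *Fusion categories arising from semisimple Lie algebras*, Comm. Math. Phys. 169 (1995).
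- [BO] A. Borodin, G. Olshanski, *Representations of the Infinite Symmetric Group*, Cambridge Univ. Press, 2017.
- [Br] M. Broué, *On Scott modules and p-permutation modules: an approach through the Brauer morphism*, Proc. Amer. Math. Soc. 93 (1985).
- [Da] A. Davydov, *Totally positive sequences and R-matrix quadratic algebras*, J. Math. Sci. 100 (2000).
- [DH] N. P. Dung, P. H. Hai, *On the Poincaré series of quadratic algebras associated to Hecke symmetries*, arXiv:math/0305116.
- [DJ] R. Dipper, G. James, *Representations of Hecke algebras of general linear groups*, Proc. London Math. Soc. 52 (1986); *Blocks and idempotents of Hecke algebras of general linear groups*, ibid. 54 (1987).
- [Du] J. Du, *The Green correspondence for the representations of Hecke algebras of type $A_{r-1}$*, Trans. Amer. Math. Soc. 329 (1992).
- [Ge] M. Geck, *Brauer trees of Hecke algebras*, Comm. Algebra 20 (1992).
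- [GJ] D. Goldschmidt, V. F. R. Jones, *Metaplectic link invariants*, Geom. Dedicata 31 (1989).
- [GPS] D. Gurevich, P. Pyatov, P. Saponov, *Representation theory of (modified) reflection equation algebra of GL(m|n) type*, arXiv:math/0612815.
- [Gu] D. Gurevich, *Algebraic aspects of the quantum Yang–Baxter equation*, Leningrad Math. J. 2 (1991).
- [GW] F. Goodman, H. Wenzl, *Iwahori–Hecke algebras of type A at roots of unity*, arXiv:q-alg/9610033.
- [Ha] P. H. Hai, *Poincaré series of quantum spaces associated to Hecke operators*, Acta Math. Vietnam. 24 (1999).
- [Le] G. Lechner, *The classification problem for unitary R-matrices with two eigenvalues*, arXiv:2603.20158.
- [LLT] A. Lascoux, B. Leclerc, J.-Y. Thibon, *Hecke algebras at roots of unity and crystal bases of quantum affine algebras*, Comm. Math. Phys. 181 (1996).
- [No] E. Norton, *The Dipper–Du conjecture revisited*, arXiv:1904.11926.
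- [Os] V. Ostrik, *On symmetric fusion categories in positive characteristic*, Selecta Math. 26 (2020).
- [Ra] A. Ram, *A Frobenius formula for the characters of the Hecke algebras*, Invent. Math. 106 (1991).
- [RW] E. Rowell, Z. Wang, *Localization of unitary braid group representations*, Comm. Math. Phys. 311 (2012).
- [S1] S. Skryabin, *On the graded algebras associated with Hecke symmetries*, arXiv:1903.06363.
- [S2] S. Skryabin, *On the graded algebras associated with Hecke symmetries, II. The Hilbert series*, arXiv:1903.09128.
- [We] H. Wenzl, *Hecke algebras of type $A_n$ and subfactors*, Invent. Math. 92 (1988).
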